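# Minimal and minimum unit circular-arc models by counting gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soulignac and Terlisky proved that every unit circular-arc graph has a model minimizing the circumference and the arc length simultaneously, and that both values are integers. Their proof uses plane drawings of an unrolled constraint graph. We replace this machinery by a count: a cycle of the constraint graph has at most $n$ edges, while the circle has $2n$ gaps. Integrality follows from a circulation network. We also give a short proof of their characterization of unit models, and show that their extension of the main theorem to arbitrary separation parameters is false.

## 1. Introduction

A *model* is a family of $n\ge2$ open arcs on a circle of circumference $c$, with $2n$ distinct endpoints, in which no arc contains another and no two arcs cover the circle. (The case $n=1$ is trivial.) Thus two arcs are either disjoint, or each contains exactly one endpoint of the other. The endpoints cut the circle into $2n$ *gaps*.

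Two models are *equivalent* if, under some bijection of their arcs, the starts and ends occur in the same cyclic order. They are *isomorphic* if their intersection graphs are isomorphic. We ignore the position of the origin, since it affects no length.

A model is *unit* if all its arcs have the same length $\ell$. Fix reals $0<d\le\Delta$. A unit model is *admissible* if every gap has length at least $d$ and any two starts are at least $\Delta$ apart. The *standard case* is $d=\Delta=1$. In the notation of [10], $\Delta=d+d_s$.

An admissible model is *minimal* if $c\le c'$ and $\ell\le\ell'$ for every equivalent admissible model with parameters $(c',\ell')$. It is *minimum* if the same holds for every isomorphic admissible model.

**Theorem 1.**

- **(a)** Every unit model is equivalent to a minimal model.
- **(b)** In a minimal model, $c$ and $\ell$ are integer combinations of $d$ and $\Delta$.
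- **(c)** If $\Delta\le2d$, and in particular in the standard case, every unit model is isomorphic to a minimum model.

### Previous work

Pirlot [8] proved (a) and (b) for interval models; see also the polyhedral treatment by Balof, Doignon and Fiorini [1]. Soulignac [9] proved (a) and conjectured integrality. Parts (b) and (c) are due to Soulignac and Terlisky [10].

Their proof takes (a) as given. It combines Mitas' plane drawings [6] with loop unrolling to characterize unit models [10, Theorem 7]. It then cuts and splices unrolled walks [10, Lemmas 9, 10 and 17], and finally applies Huang's structure theory [4].

Their later paper [11] develops and generalizes the characterization with the same tools, and defers minimal models to future articles. I know of no simpler proof of (b) or (c), although I have not seen the related thesis [12].

### What is new

The proof of Theorem 1 below needs no drawings, no splicing of unrolled walks and no characterization of unit models. It has three new steps.

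- One count (Lemma 3) proves (a) and supplies the cycle needed for (c).
- Identifying antipodal points (Lemma 4) confines this cycle to one component of the complement graph.
- Part (b) is read off from the circulation formulation of Lin and Szwarcfiter [5].

Beyond elementary linear programming, we use only the cycle criterion for difference constraints and the total unimodularity of incidence matrices of digraphs. Like [10], we need a classical uniqueness property of models. The appendix proves it, so no result about circular-arc graphs is assumed.

Theorem 18 of [10] asserts (c) for all $\Delta\ge d$. Some restriction is necessary.

**Proposition 2.** If $\Delta>6d$, some unit model with five arcs is isomorphic to no minimum model.

The proof in [10] already fails when $\Delta>2d$ (Section 5), so Theorem 1 covers every case to which that proof applies. We leave the range $2d<\Delta\le6d$ open.

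Section 6 gives a short proof of the characterization in [10], which Theorem 1 no longer needs. We do not revisit the separate NP-completeness result of [10].

## 2. The count, and minimal models

Lift the arcs to intervals $(s_i,t_i)$, $i\in\mathbb Z$, on the real line. Both sequences increase, $s_{i+n}=s_i+c$, and $t_{i+n}=t_i+c$. Write $A_i$ for the corresponding arc of the circle.

The *synthetic graph* of Pirlot and Soulignac [8, 9] has the following edges, taken modulo translation by $n$.

| edge $i\to j$ | present when | jump $p$ | weight $w$ |
|---|---|---|---|
| step | $j=i+1$ | $0$ | $\Delta$ |
| nose | $(t_i,s_j)$ is a gap | $1$ | $d$ |
| hollow | $(s_i,t_j)$ is a gap | $-1$ | $d$ |

Put $t_i=s_i+\ell$. The admissible models equivalent to the given one are exactly the solutions of $s_{i+n}=s_i+c$ and

$$s_j-s_i\ \ge\ p\ell+w\qquad\text{for every edge } i\to j. \tag{1}$$

Indeed, noses and hollows control the gaps between a start and an end. Steps control the other gaps and the spacing of the starts.

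A *circuit* is a nonempty closed directed walk in this $n$-vertex graph, and a *cycle* is a circuit with no repeated vertex. A circuit lifts to a walk from some $i$ to $i+qn$, and we call $q$ its *winding number*. Its jump $p$ and weight $w$ are the sums over its edges. Summing (1) gives

$$qc\ \ge\ p\ell+w. \tag{2}$$

An edge or circuit is *tight* if its inequality is an equality. A circuit is tight exactly when all its edges are. For fixed $c$ and $\ell$, (1) is a finite system of difference constraints, so it is solvable if and only if every cycle satisfies (2).

**Lemma 3.** Let $U$ be an admissible model such that no equivalent admissible model has the same $\ell$ and smaller $c$. Then $U$ has a tight cycle with $q\ge1$ and $p\ge0$. If $\Delta\le2d$ and $c>2\ell$, it has one with $q\ge1$ and $p\ge2q$.

*Proof.* Some cycle with $q\ge1$ is tight, since otherwise all the cycle inequalities would survive a small decrease of $c$. This cycle has at most $n$ edges, so $w\le n\Delta\le c$. Hence $p\ell=qc-w\ge0$.

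For the second assertion it suffices to have $w\le c/2$, because then

$$p\ell=qc-w\ \ge\ (q-\tfrac12)c\ >\ (2q-1)\ell .$$

If $\Delta=d$, this is immediate: there are $2n$ gaps, so $w\le nd\le c/2$.

For general $\Delta\le2d$, suppose that a step $i\to i+1$ of the cycle has an endpoint inside $(s_i,s_{i+1})$ or inside $(t_i,t_{i+1})$. That interval has length $\Delta\le 2d$, so it consists of two gaps of length $d$. The step can therefore be replaced by a tight hollow and a tight nose, in some order. Replace all such steps, and extract a cycle with $q\ge1$ from the resulting tight circuit. Each of its $k$ steps now accounts for two gaps of length $\Delta$. Hence $c\ge2k\Delta+2(n-k)d\ge2w$. ∎

**Proof of Theorem 1(a).** Any unit model becomes admissible after scaling, so (1) is feasible. Minimize $\ell$ and then, with $\ell$ fixed, minimize $c$. Both problems are linear programs bounded below, so the minima are attained.

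Take the tight cycle of Lemma 3. By (2), every equivalent admissible model satisfies

$$q(c'-c)\ \ge\ p(\ell'-\ell)\ \ge\ 0. \tag{3}$$

Thus $c'\ge c$. ∎

## 3. Integrality

The following network is essentially that of Lin and Szwarcfiter [5]. Its $2n$ nodes are the segments $S_i=(s_i,s_{i+1})$ and $T_i=(t_i,t_{i+1})$ of the circle.

- Each gap lies in exactly one $T_i$ and exactly one $S_j$. It gives an edge $T_i\to S_j$ with lower bound $d$.
- For each $i$ there is an edge $S_i\to T_i$ with lower bound $\Delta$.

Read the flow on a gap as its length. Flow conservation says that $S_i$ and $T_i$ have the same length for every $i$, which means that all arcs have the same length. So the circulations meeting the lower bounds are exactly the equivalent admissible models, up to rotation.

**Proof of Theorem 1(b).** Both $c$ and $\ell$ are sums of gap lengths. By (a), the minimal models are the circulations minimizing $c+\ell$, and they all have the same $c$ and $\ell$. This minimum is attained at a vertex of the circulation polyhedron. By total unimodularity, the coordinates of a vertex are integer combinations of the lower bounds $d$ and $\Delta$. ∎

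A minimal model can therefore be found by one minimum-cost circulation computation on $2n$ nodes and $3n$ edges. Orlin's algorithm [7] does this in $O(n^2\log^2 n)$ arithmetic operations, compared with $O(n^3)$ in [10].

## 4. Minimum models

To compare isomorphic models, we show that inequality (3) comes from a part of the graph whose model is essentially unique. A *co-component* of a graph is a connected component of its complement.

**Lemma 4.** In an admissible model of a non-complete graph, every tight cycle with $p\ge2q$ lies in one co-component.

*Proof.* Put $r=c/2-\ell$. Since some two arcs are disjoint, $r\ge d$. Two arcs are disjoint exactly when the start of one is at distance less than $r$ from the antipode of the start of the other.

Fold the circle by identifying antipodal points. Trace the cycle on the folded circle, moving from $s_i$ to $s_j$ along an edge $i\to j$ by the signed distance

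$$s_j-s_i-(\text{jump of the edge})\cdot c/2 .$$

By tightness, a step moves forward by $\Delta$, a hollow moves forward by $r+d$, and a nose moves backward by $r-d$.

The total displacement of this closed curve is $(2q-p)c/2\le0$. So every point other than a folded start is passed backward at least as often as forward. It follows that the closed segments traced by the noses cover the whole curve.

The segment traced by a nose $i\to j$ is the image of the two intervals

$$[s_j-c/2,\ s_i]\qquad\text{and}\qquad[s_j,\ s_i+c/2],$$

each of length $r-d<r$. An arc starting in the first interval misses $A_j$, and an arc starting in the second misses $A_i$. In particular, $A_i$ misses $A_j$. So all arcs whose folded starts lie in this segment belong to one co-component.

If two such segments meet, one contains an endpoint of the other, which is a folded start. They therefore determine the same co-component. Since the curve is connected, all the segments determine the same co-component. ∎

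The next lemma is a form of the classical uniqueness theorems of Deng, Hell and Huang [2, 4]. It is proved in the appendix.

**Lemma 5.** Let $U$ and $U'$ be admissible models of a graph with connected complement. Then some admissible model equivalent to $U$ has the circumference and arc length of $U'$.

**Proof of Theorem 1(c).** The graph has finitely many models up to equivalence. Among its minimal models choose one, $U$, with least $\ell$. By (a), it suffices to show that $c'\ge c$ for every other minimal model $U'$ of the graph.

Suppose the graph is not complete, so that $c>2\ell$. By Lemmas 3 and 4, $U$ has a tight cycle with $p\ge2q\ge2$ inside one co-component $K$. Delete the arcs outside $K$ from both $U$ and $U'$. Consecutive endpoints and consecutive starts that remain are still consecutive, so the cycle survives with the same $q$, $p$ and $w$. Lemma 5 and (2) give $qc'\ge p\ell'+w$. Thus (3) holds, and $c'\ge c$.

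Suppose the graph is complete. In any model, each arc contains exactly one endpoint of every other arc. So $s_i$ and $t_i$ are opposite in the cyclic sequence of $2n$ endpoints. Give a gap length $\Delta$ if it lies between two starts or between two ends, and length $d$ otherwise. Opposite gaps get equal lengths, so every arc becomes a half-circle. This model is admissible because $\Delta\le2d$, and no gap can be shorter in an equivalent admissible model. Hence in every minimal model the circumference is twice the arc length, and $c'=2\ell'\ge2\ell=c$. ∎

## 5. A counterexample for large $\Delta$

**Proof of Proposition 2.** Scale so that $d=1$ and $\Delta>6$. Let $G$ be the path $v_1v_2v_3v_4$ together with a vertex $u$ adjacent to all four. Here are the parameters and starts of two admissible models of $G$.

| $c$ | $\ell$ | $v_1$ | $v_2$ | $v_3$ | $v_4$ | $u$ |
|---|---|---|---|---|---|---|
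| $6\Delta+2$ | $2\Delta+1$ | $0$ | $\Delta$ | $3\Delta$ | $4\Delta$ | $2\Delta$ |
| $5\Delta+8$ | $2\Delta+3$ | $0$ | $\Delta$ | $2\Delta+4$ | $3\Delta+4$ | $4\Delta+6$ |

A minimum model would have $\ell\le2\Delta+1$ and $c\le5\Delta+8$. In it, the four neighbours of $u$ start within $\ell-1\le2\Delta$ of $s_u$. They must therefore start at $s_u\pm\Delta$ and $s_u\pm2\Delta$, and $\ell=2\Delta+1$.

These positions already produce seven edges, which is all that $G$ has. So the two outer arcs are disjoint, and

$$c\ \ge\ 4\Delta+\ell+1\ =\ 6\Delta+2\ >\ 5\Delta+8,$$

a contradiction. ∎

The error in [10] is in Lemma 17. Its proof replaces a step by a walk through a hollow and a nose, which can lose weight when $\Delta>2d$. The lemma itself fails throughout that range. The minimal model of the 4-cycle has $s_i=i\Delta$, $\ell=\Delta+d$ and $c=4\Delta$. It has no tight nose, whereas the lemma would give a tight circuit of jump $2$.

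## 6. The characterization of unit models

A *greedy nose walk* takes the nose out of its current vertex if there is one, and the step otherwise. *Greedy hollow walks* are defined in the same way. Below, zero counts as a sign of its own. The quantity $\operatorname{ext}$ of [10] is $-q$.

**Theorem 6** ([10, Theorem 7]). For any model the following are equivalent.

1. It is equivalent to a unit model.
2. Any two circuits whose winding numbers have different signs share a vertex.
3. Some greedy nose cycle and some greedy hollow cycle share a vertex.

The first implication below is a discrete form of the intersection number on a torus. The last uses Poincaré's rotation numbers.

*Proof.* **1 ⇒ 2.** We may assume the model is admissible. Let $W_1,W_2$ be vertex-disjoint circuits, with jumps $p_1,p_2$ and winding numbers $q_1,q_2$.

Trace $W_1$ on the circle from end to end, and $W_2$ from start to start. A step runs along some $T_i$ for $W_1$ and along some $S_i$ for $W_2$. A nose runs along one gap and forward along one arc. A hollow runs along one gap and backward along one arc. Let $a_k(v)$ be the net number of times that $W_k$ runs forward along $A_v$. Then $a_k$ vanishes outside $W_k$, and $\sum_v a_k(v)=p_k$.

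For $u\in W_1$, the curve of $W_2$ passes $s_u$ only while running along an arc. For $v\in W_2$, the same holds for the curve of $W_1$ and the point $t_v$. Hence

$$q_2=\sum_{v:\ s_u\in A_v}a_2(v)\quad(u\in W_1),\qquad q_1=\sum_{u:\ t_v\in A_u}a_1(u)\quad(v\in W_2).$$

Now $s_u\in A_v$ if and only if $t_v\in A_u$. Summing $a_1(u)a_2(v)$ over these pairs in two ways gives $p_1q_2=p_2q_1$. Therefore

$$q_2\,(q_1c-p_1\ell)=q_1\,(q_2c-p_2\ell).$$

Both brackets are positive by (2), so $q_1$ and $q_2$ have the same sign.

**2 ⇒ 3.** Define

$$g(i)=\min\{j:s_j>t_i\},\qquad h(j)=\min\{i:t_i>s_j\}.$$

The first nose of the greedy nose walk from $i$ ends at $g(i)>i$. The first hollow of the greedy hollow walk from $j$ ends at $h(j)\le j$. Both walks eventually enter cycles modulo $n$. The nose cycle has $q>0$ and the hollow cycle has $q\le0$, so they meet.

**3 ⇒ 1.** Let the nose cycle have $a\ge1$ noses and winding number $q_1$. Let the hollow cycle have $b\ge1$ hollows and winding number $q_2$. Put $\alpha=nq_1/a$ and $\beta=nq_2/b$.

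Choose an increasing bijection $F$ of $\mathbb R$ with $F(s_i)=t_i$ for all $i$. Every edge from $i$ to $j$ with jump $p$ satisfies $s_j>F^p(s_i)$, and hence so does every nonempty walk. From the common vertex, go $b$ times round the nose cycle and $a$ times round the hollow cycle. This walk has jump $0$, so it ends to the right of where it began. Thus $bq_1+aq_2>0$, that is, $\alpha+\beta>0$.

The maps $g$ and $h$ are nondecreasing and commute with translation by $n$. Comparing any orbit with translates of the orbits given by the two cycles, we get

$$g^m(i)=i+m\alpha+O(1),\qquad h^m(j)=j+m\beta+O(1),$$

uniformly in $i,j$ and $m\ge0$.

Lift the network of Section 3 to the line, and contract each edge $S_i\to T_i$ to a node $i$. With $f(i)=g(i)-1$, the out-neighbours of $i$ form the interval $[f(i),f(i+1)]$. So the nodes reached from $i$ in exactly $m$ moves form the interval $[f^m(i),\,g^m(i+1)-1]$.

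Since $f(i)<j$ is equivalent to $i<h(j)$, node $j$ lies in this interval exactly when

$$i<h^m(j+1)\quad\text{and}\quad j<g^m(i+1).$$

The interval therefore contains $m(\alpha+\beta)+O(1)$ integers, and for large $m$ it meets every residue modulo $n$. So the network is strongly connected. Adding up one directed cycle through each edge gives a positive circulation, which is an equivalent unit model. ∎

## Appendix: proof of Lemma 5

Label the arcs of both models by the vertices of their graph $G$. In a model, write $u\prec v$ if $s_v\in A_u$, or equivalently $t_u\in A_v$. This orients every edge of $G$. Adjacent vertices are *twins* if they have the same closed neighbourhood. An edge is *unbalanced* if its ends are not twins, that is, if it lies in an induced path on three vertices.

**Claim.** Let $G$ be connected. Suppose that (i) its complement is connected, or (ii) neither model covers the circle. Then $U$ is equivalent to $U'$ or to its reflection.

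*Step 1: the two orientations agree on all unbalanced edges or on none.*

In case (i) we use Gallai's argument on edge classes [3]. Call two edges *linked* if they form an induced path $uvw$. Then $u\prec v$ if and only if $v\prec w$, because $A_u$ and $A_w$ contain different endpoints of $A_v$. So it suffices to show that the unbalanced edges form a single class of the equivalence relation generated by linking.

Let $X$ be the vertex set of such a class $E$. A vertex outside $X$ that is adjacent to one end of an edge of $E$ is adjacent to the other. It is therefore adjacent to all of $X$ or to none of it. If $X\ne V(G)$, the connectivity of $G$ and its complement gives a vertex $u$ of the first kind adjacent to a vertex of the second kind. Since $X$ is not a clique, $u$ has three pairwise nonadjacent neighbours. This is impossible, as $A_u$ has only two endpoints. So every class of unbalanced edges spans $G$.

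Suppose that $E\ne E'$ are two such classes, and take $va\in E$ and $vb\in E'$. These edges are not linked, so $ab$ is an edge. By symmetry we may assume $ab\notin E$. Thus $b$ is joined to both ends of an edge $xy\in E$ by edges outside $E$.

This property passes to any edge $xz$ linked to $xy$. Indeed, $bz$ is an edge, since otherwise $bx$ would be linked to $xz$. Moreover $bz\notin E$, since it is linked to $by$. So every edge of $E$ has the property, and none contains $b$. This contradicts the fact that $E$ spans $G$.

In case (ii), cut both circles to obtain interval models. Number the vertices $1,\dots,m$ from left to right in $U$, so that consecutive vertices are adjacent. Any nonadjacent pair $i<j$ can be moved to $(1,m)$ through nonadjacent pairs, by decreasing $i$ or increasing $j$ one unit at a time. Two intersecting intervals lie on the same side of any interval that misses both. So the models agree on the order of all nonadjacent pairs or of none. In an induced path $uvw$, the order of $u$ and $w$ determines the orientation of both edges.

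*Step 2: twins.* Let $u\prec u'$ be twins, in either model. No $v$ satisfies $u'\prec v\prec u$. Otherwise the three arcs would cover the circle, contrary to (ii). Every arc would then meet $A_u\cup A_{u'}$, so $u$ would be adjacent to all other vertices, contrary to (i).

Hence the arc of every common neighbour contains $t_u$ or $s_{u'}$. If $u\prec v\prec u'$, then $A_v$ contains both points and lies in $A_u\cup A_{u'}$, so $v$ is another twin.

It follows that $\prec$ orders each set of twins linearly, and that permuting twins does not change the orientation of any unbalanced edge. After reflecting $U'$ if necessary and renaming twins, the two orientations coincide.

*Step 3: the orientation determines the model.* If $u$ has out-neighbours, the next start after $s_u$ belongs to the first of them under $\prec$. Since $G$ is connected, at most one vertex has no out-neighbour. So the cyclic order of the starts is determined. The ends occur in the same order, and the out-degree of $u$ places $t_u$ among the starts. This proves the claim.

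Reflection preserves admissibility, $c'$ and $\ell'$. So case (i) proves the lemma when $G$ is connected.

If $G$ is disconnected, neither model covers the circle, and case (ii) applies to each component. Permute and reflect the components of $U'$ to match $U$, keeping the lengths of the gaps between components. The starts on either side of such a gap of length $\gamma$ are $\ell'+\gamma$ apart, whichever components flank it. So the result is admissible and has the same $c'$ and $\ell'$. ∎
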